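\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{question*}{Main Question}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eh}{\widehat{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\ins}{in}
\DeclareMathOperator{\poly}{poly}

\title{Distribution-Free Learning of Phylogenies\\ from Almost Linearly Many Quartets}
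\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of learning a phylogenetic tree on $n$ species from sampled \emph{quartets}, the subtrees it induces on four species. Arvanitakis, Chatziafratis, Luo and Makarychev (STOC 2026) showed that $\Theta(n)$ quartets suffice information-theoretically under every sampling distribution, and gave an efficient algorithm for the uniform distribution. For general distributions, fitting a tree to the sample is $\mathsf{NP}$-hard, and the best efficient method we know of uses quadratically many samples.

We give a polynomial-time algorithm that learns to predict the quartets of any tree, under \emph{any} distribution, from $n^{1+o(1)}/\eps$ samples, where $\eps$ is the prediction error. This is optimal up to the factor $n^{o(1)}$. With $n^{1+o(1)}\cdot\widetilde O(1/\eps^2)$ samples, the same guarantee holds under random classification noise of any fixed rate below the limit $2/3$, and we obtain error $\eta+\eps$ under Massart noise of rate $\eta<1/2$. The output is a succinct predictor and not a tree, which is unavoidable unless $\mathsf{NP}=\mathsf{RP}$. In contrast, agnostic learning requires $n^{2-o(1)}$ samples in polynomial time if noisy 4XOR is hard.

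The algorithm restricts the sample until its six graphs of leaf pairs are simultaneously unions of small-set expanders. We prove that on such a sample, every tree has a noticeable fraction of its quartets decided, without error, by a matrix of logarithmic max-norm.
\end{abstract}

\section{Introduction}

How many four-species subtrees of an evolutionary tree must we see before we can predict the others? A \emph{phylogenetic tree} $T$ is an unrooted tree with leaf set $L=\{1,\dots,n\}$ whose internal vertices have degree three. It \emph{displays the quartet} $ab|cd$ if its $a$--$b$ path and its $c$--$d$ path are disjoint. For any four leaves, exactly one of the three possible quartets is displayed. Quartets can be inferred from data on four species at a time, and combining them is a standard approach to phylogenetic reconstruction.

Combining them is computationally hard. Deciding whether a set of quartets is \emph{compatible}, that is, displayed by one tree, is $\mathsf{NP}$-complete \citep{steel}. Assuming the Unique Games Conjecture, no efficient algorithm approximates the maximum number of displayed quartets better than a random tree does \citep{cm}. Positive results have therefore concentrated on inputs that are spread evenly over all four-element sets. \citet{jkl} gave an approximation scheme when all $\binom n4$ quartets are available, and \citet{sy} handled $O(n^2\log n)$ uniformly sampled quartets. Recently, \citet{aclm} reconstructed a tree up to an $\eps$ fraction of its quartets from $O_\eps(n)$ uniform samples, even with random noise, in time $(1/\eps)^{O(1/\eps)}\poly(n)$.

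\subsection{Learning Under an Arbitrary Distribution}

Quartets are seldom sampled uniformly. Some species are better studied than others, and effort goes to close relatives and disputed branches. The PAC model allows for this by leaving the distribution arbitrary.

Let $X$ be the set of tuples $x=(x_1,x_2,x_3,x_4)$ of leaves with $x_1<x_2<x_3<x_4$, and let $\Y=\{12|34,\,13|24,\,14|23\}$. We write $T(x)=ij|kl$ if $T$ displays $x_ix_j|x_kx_l$.

\begin{problem}[Distribution-Free Tree Learning]\label{prob}
A tree $T$ and a distribution $\D$ on $X$ are unknown. Given independent examples $(x,y)$ with $x\sim\D$ and $y=T(x)$, output an efficiently computable $f:X\to\Y$ such that, with probability at least $1-\delta$,
\[
\Pr_{x\sim\D}[f(x)\ne T(x)]\le\eps .
\]
\end{problem}

We also consider two models of noisy labels. Each has a \emph{gap} $\kappa>0$.
\begin{itemize}
\item \emph{Random classification noise (RCN)} of rate $\eta<2/3$: the label $y$ equals $T(x)$ with probability $1-\eta$, and each wrong label has probability $\eta/2$. The gap is $\kappa=1-3\eta/2$.
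\item \emph{Massart noise} of rate $\eta<1/2$: the law of $y$ given $x$ is arbitrary subject to $\Pr[y\ne T(x)\mid x]\le\eta$. The gap is $\kappa=1-2\eta$.
\end{itemize}

\citet{aclm} proved that the Natarajan dimension of quartets lies between $n-3$ and $10n$. Hence $\Theta_{\eps,\delta}(n)$ examples are necessary and sufficient for Problem~\ref{prob} if running time is ignored. Their efficient algorithm is specific to the uniform distribution, and its guarantee does not transfer to other distributions. For example, let $T$ be a caterpillar with leaves in the order $1,\dots,n$, and let $\D$ be supported on tuples $(a,2i-1,2i,d)$. Exchanging the leaves $2i-1$ and $2i$ for all $i$ changes only an $O(1/n)$ fraction of all quartets, but it changes every quartet in the support of $\D$.

In this generality we cannot insist that $f$ be a tree. A $\poly(n,1/\eps)$-time learner that outputs trees could be run on the uniform distribution over any given set of quartets, and would place compatibility in $\mathsf{RP}$ \citep{pv}. For general predictors, the best bound we know comes from a simple observation. The displayed quartet $ab|cd$ is the one that minimizes $d_T(a,b)+d_T(c,d)$, so linear programming over the $\binom n2$ distances learns from $\widetilde O(n^2/\eps)$ noiseless examples. This leaves a polynomial gap, and other problems with sparse examples are known to have such gaps under average-case assumptions \citep{dls,fr}.

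\begin{question*}
Can phylogenetic trees be learned in polynomial time, under every distribution, from nearly as few quartets as information theory allows?
\end{question*}

\subsection{Our Results: Learning from \texorpdfstring{$n^{1+o(1)}$}{n\^{}(1+o(1))} Quartets}

We answer this question affirmatively. Throughout, $\log$ is in base two and
\[
\Gamma=\exp\bigl(C\sqrt{\log n\,\log\log n}\bigr)=n^{o(1)},
\]
where $C$ is a sufficiently large absolute constant.

\paragraph{Noiseless quartets.} Although it is hard to find a tree that displays a compatible set of quartets, we can efficiently find an equally accurate description that is almost as short.

\begin{theorem}[Compression and Learning]\label{thm:clean}
There is a randomized algorithm that takes any compatible set of quartets on $n$ leaves and, in expected polynomial time, outputs a predictor $f:X\to\Y$ that agrees with all of them. The predictor is described by at most $n\Gamma$ bits and can be evaluated in polynomial time. Consequently, Problem~\ref{prob} can be solved in polynomial time from
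\[
O\!\left(\frac{n\Gamma+\log(1/\delta)}{\eps}\right)\text{ examples.}
\]
\end{theorem}

The Natarajan dimension gives the lower bound $\Omega((n+\log(1/\delta))/\eps)$ for all learners \citep[Theorem 29.3]{ssbd}. So Theorem~\ref{thm:clean} is optimal in all parameters, up to the factor $\Gamma$.

\paragraph{Noisy quartets.} Below, $\widetilde O$ hides factors polylogarithmic in $1/\eps$, $1/\kappa$ and $1/\delta$.

\begin{theorem}[Learning with Noise]\label{thm:noise}
There are algorithms running in time $\poly(n,1/\eps,1/\kappa,\log(1/\delta))$ that, for every tree $T$ and distribution $\D$, output with probability at least $1-\delta$ a predictor $f$ with the following guarantees.
\begin{enumerate}
\item Under RCN, from $n\Gamma\cdot\widetilde O(\kappa^{-2}\eps^{-2})$ examples, $\Pr_{x\sim\D}[f(x)\ne T(x)]\le\eps$.
\item Under Massart noise, from $n\Gamma\cdot\widetilde O(\kappa^{-3}\eps^{-2})$ examples, $\Pr[f(x)\ne y]\le\eta+\eps$.
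\end{enumerate}
It suffices to know an upper bound on the noise rate; the bounds then refer to that rate.
\end{theorem}

If the distribution does not neglect any tuple, we also recover a tree. In particular, recovery survives when a constant fraction of the samples is uniform and the rest come from an arbitrary unknown distribution.

\begin{corollary}\label{cor:tree}
Fix $\alpha,\eps>0$ and $\eta<2/3$. Suppose that $\D(x)\ge\alpha/\binom n4$ for all $x$. From $n^{1+o(1)}$ examples with RCN of rate $\eta$, one can find in polynomial time, with high probability, a tree that differs from $T$ on at most an $\eps$ fraction of all quartets.
\end{corollary}

\paragraph{Adversarial labels.} Some restriction on the noise appears to be necessary.

\begin{theorem}[Agnostic Learning]\label{thm:hard}
Suppose noisy 4XOR is hard (Assumption~\ref{ass}), and fix $c>0$. Consider examples $(x,y)$ with $x$ uniform in $X$ and an arbitrary law of $y$ given $x$. No polynomial-time algorithm that uses $n^{2-c}$ examples outputs, with probability at least $2/3$, an efficiently computable $f$ with
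$\Pr[f(x)\ne y]\le\min_T\Pr[T(x)\ne y]+10^{-3}$.
\end{theorem}

Theorems~\ref{thm:clean} and~\ref{thm:noise} are unconditional. We do not know whether $\Gamma$ can be made polylogarithmic. For uniform samples and fixed $\eps$, the algorithm of \citet{aclm} avoids this factor and outputs a tree directly.

\subsection{Further Related Work}

For rooted triplets, compatibility is decidable in polynomial time \citep{aho}. Together with the dimension bound of \citet{avd}, this gives efficient distribution-free learning from linearly many noiseless triplets. Quartets offer no such route. \citet{refute} study a related task, refuting uniformly random quartet instances. They certify that no tree satisfies more than a $5/9+\eps$ fraction given $\widetilde O(n^{3/2})$ quartets, and a $1/3+\eps$ fraction given $O(n^2)$.

We use several known ideas. Learning matrices of small max-norm under arbitrary distributions goes back to \citet{ss}, and \citet{hks} used low-norm representations of orderings for efficient improper learning. Our treatment of noise, by a convex loss followed by thresholding and a decision list, follows \citet{dgt}; see also \citet{byl}. Finding small non-expanding sets by random walks is due to \citet{abs}. The regime we need, where only a small fraction of the edges is kept, was treated by \citet{steurer} and used by \citet{hst}. Lemma~\ref{lem:search} is a quantitative variant of their argument, which we prove in full. Heavy paths are from \citet{st}. The proof of Theorem~\ref{thm:hard} follows the pattern of \citet{dls} and \citet{fr}. The main new ingredient is Theorem~\ref{thm:region}, which turns simultaneous expansion of the pair graphs into error-free quartet tests of small norm.

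\paragraph{Roadmap.} Section~\ref{sec:overview} is a technical overview. Section~\ref{sec:learn} derives the learning results from a procedure called \textsc{Region}, which Section~\ref{sec:region} describes and analyzes. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. Standard tools are collected in Appendix~\ref{app}.

\section{Technical Overview}\label{sec:overview}

Our predictor is a list of rules. Each rule either abstains or predicts a quartet. It suffices to find, for any sample, a rule of $n^{1+o(1)}$ bits that is never wrong and speaks on an $n^{-o(1)}$ fraction of the sample. We then discard that fraction and repeat.

Every edge of $T$ yields a rule that is never wrong. If $S$ is the set of leaves on one side of the edge, consider
\[
(\one_S(a)-\one_S(b))\,(\one_S(c)-\one_S(d)).
\]
When this equals $1$ the tree displays $ac|bd$, and when it equals $-1$ the tree displays $ad|bc$. The expression is a signed sum of four entries of the matrix $\one_S\one_S^\top$, so semidefinite programming can search over a relaxation of such rules. The difficulty is coverage. In the caterpillar example above, a single edge may decide only an $O(1/n)$ fraction of the samples. If we add up the matrices of all edges, the norm of the sum is linear in $n$, and we lose the sample bound.

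To get around this, we partition the leaves into blocks, let each block use its own edge of $T$, and abstain unless $a$ and $b$ lie in the same block. The resulting rule is still never wrong. Every row of its matrix is an interval in a depth-first order of $T$, so the matrix has max-norm $O(\log n)$, \emph{however many blocks there are}. Once the partition is fixed, the search is again convex.

It remains to choose the partition without knowing $T$. Using heavy paths, we show that a quartet is either decided by one of $\log n$ global matrices, or has a \emph{critical pair} of leaves. In the second case, any leaf between the two members of the pair points to $O(\log n)$ edges, one of which decides the quartet. Place at most $K$ marker leaves in each block so that they cut it into runs of small volume. If small sets expand in the graph formed by the critical pairs, then many critical pairs straddle a marker. One edge per block then decides an $\Omega(1/(K\log n))$ fraction of the sample.

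We do not know which of the six pairs of a tuple is critical, so we enforce expansion for all six at once. Whenever one pair graph has many small non-expanding sets, we refine its partition and discard the tuples that are cut. This can destroy the expansion of the other five graphs, and it can discard most of the sample. However, the volume of a block never increases. A refinement that shrinks the blocks by a factor $r$ costs only a factor $r^{o(1)}\cdot O(\log n)$ in the size of the sample, and $r$ is always at least $K^{\Omega(1)}$. These losses multiply to $n^{o(1)}$ when $\log K\approx\sqrt{\log n\log\log n}$.

\section{The Learning Algorithms}\label{sec:learn}

A \emph{frame} is an ordering $\pi=(i,j,k,l)$ of $\{1,2,3,4\}$. It encodes the labels by
\[
\sigma_\pi(ik|jl)=1,\qquad \sigma_\pi(il|jk)=-1,\qquad \sigma_\pi(ij|kl)=0 .
\]
A \emph{region} is specified by a partition $\Part_{ij}$ of $L$ for each of the six pairs $\{i,j\}\subset\{1,2,3,4\}$. It is the set
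\[
Z=\{x\in X:\ x_i\text{ and }x_j\text{ lie in the same block of }\Part_{ij},\text{ for all six pairs}\}.
\]
There are at most $n^{6n}$ regions. Put $\Lambda=2\lceil\log n\rceil$. Let $\M$ be the convex set of $n\times n$ matrices of max-norm at most $\Lambda$, that is, those of the form $M(u,v)=\inner{a_u,b_v}$ with $\|a_u\|^2,\|b_v\|^2\le\Lambda$.

\begin{definition}[Tests and Rules]
The \emph{test} given by a region $Z$, a frame $\pi=(i,j,k,l)$ and a matrix $M$ is
\[
h_{Z,\pi,M}(x)=\frac{\one_Z(x)}{4\Lambda}\bigl(M(x_i,x_k)-M(x_i,x_l)-M(x_j,x_k)+M(x_j,x_l)\bigr).
\]
A test $h$ \emph{predicts} at $x$ the label $\hat y$ with $\sigma_\pi(\hat y)=\sign h(x)$. It is \emph{sound for $T$} if
\[
\sigma_\pi(T(x))\,h(x)=|h(x)|\qquad\text{for all }x\in X,
\]
that is, if its prediction is correct wherever $h\ne0$. A \emph{rule} is a test with a threshold $\theta\ge0$, and it \emph{fires} at $x$ if $|h(x)|>\theta$. A \emph{decision list} of rules outputs the prediction of the first rule that fires, or $12|34$ if none does.
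\end{definition}

A test is linear in $M$, and $|h|\le1$ when $M\in\M$. We prove the following theorem in Section~\ref{sec:region}.

\begin{theorem}[\textsc{Region} Procedure]\label{thm:region}
There are an explicit $\gamma=\gamma(n)\ge\exp(-O(\sqrt{\log n\log\log n}))$ and, for each tree $T$, a set $\M_T\subseteq\M$ of at most $n^{2n}$ matrices, such that the following holds. Given an explicit distribution $\mu$ on $X$, the deterministic polynomial-time procedure \textsc{Region} returns a region $Z$. For every tree $T$, there are a frame $\pi$ and a matrix $M\in\M_T$ such that $h^*=h_{Z,\pi,M}$ is sound for $T$ and
\[
\E_{x\sim\mu}|h^*(x)|\ge\gamma .
\]
\end{theorem}

The procedure does not look at labels. This is what makes it usable in the presence of noise.

\subsection{Noiseless Quartets}

\begin{proof}[Proof of Theorem~\ref{thm:clean}]
Let $T$ be a tree that displays the input. Maintain a set $A$ of active tuples, initially all input tuples. The algorithm knows $T(x)$ for $x\in A$. While $A$ is nonempty, do the following.
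\begin{enumerate}
\item Let $\mu$ be uniform on $A$, and let $Z=\textsc{Region}(\mu)$.
\item Find a frame $\pi$ and $M\in\M$ such that $h=h_{Z,\pi,M}$ satisfies
\begin{equation}\label{eq:clean}
\E_\mu[\sigma_\pi(T(x))h(x)]\ge\frac\gamma2,\qquad
|h(x)|-\sigma_\pi(T(x))h(x)\le\frac\gamma{16}\quad\text{for all }x\in A.
\end{equation}
\item Use Lemma~\ref{lem:sketch} to find a matrix $M'$, described by $O(n\gamma^{-2}\log^2n)$ bits, that is within $\gamma\Lambda/16$ of $M$ in every entry. Let $h'=h_{Z,\pi,M'}$.
\item Append the rule $(h',\gamma/8)$ to the list, and remove from $A$ the tuples at which it fires.
\end{enumerate}
For each of the $24$ frames, Step 2 is a convex program in $M$. The test $h^*$ of Theorem~\ref{thm:region} satisfies \eqref{eq:clean} with slack at least $\gamma/16$, so a solution is found in polynomial time (Appendix~\ref{app}).

We have $|h-h'|\le\gamma/16$ everywhere. If the rule fires at $x\in A$, then $|h(x)|>\gamma/16$ and $h(x)$ has the sign of $h'(x)$. A wrong prediction would give $|h(x)|-\sigma_\pi(T(x))h(x)\ge|h(x)|>\gamma/16$, contradicting \eqref{eq:clean}. Hence the final list agrees with the input.

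Since $\E_\mu|h|\ge\gamma/2$ and $|h|\le1$, at least a $\gamma/4$ fraction of $A$ has $|h(x)|\ge\gamma/4$. The rule fires at all these tuples. As $|A|\le n^4$ initially, there are $O(\gamma^{-1}\log n)$ rounds, and the list takes $O(n\gamma^{-3}\log^3n)\le n\Gamma$ bits.

The learning bound is Occam's razor \citep{occam}. There are at most $2^{n\Gamma+1}$ possible outputs, and one with error above $\eps$ agrees with $m$ random examples with probability at most $e^{-\eps m}$.
\end{proof}

\subsection{Noisy Quartets}

Write $\err(f)=\Pr[f(x)\ne y]$. Set $\lambda=\kappa$ under RCN and $\lambda=1$ under Massart noise. Under RCN, $\err(f)=\eta+\kappa\Pr[f(x)\ne T(x)]$. In both models it therefore suffices to achieve
\begin{equation}\label{eq:goal}
\err(f)\le\eta+\lambda\eps .
\end{equation}
For $a\in\mathbb R$ and $\sigma\in\{-1,0,1\}$, define the loss
\[
\psi(a,\sigma)=
\begin{cases}
\kappa|a|-\sigma a&\text{under RCN},\\
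|a|\,\bigl(\one[\sigma\ne\sign a]-\eta\bigr)&\text{under Massart noise}.
\end{cases}
\]
Both losses are $2$-Lipschitz and convex in $a$; the second is convex because $\eta\le1/2$. For a test $h$ with frame $\pi$, abbreviate $\psi_h=\psi(h(x),\sigma_\pi(y))$ and $\chi_h=\sigma_\pi(y)h(x)$.

\begin{lemma}\label{lem:loss}
Fix $x$, and let $\hat y$ be the prediction of a test $h$ at $x$. Then
\[
\E[\psi_h\mid x]\ge|h(x)|\bigl(\Pr[y\ne\hat y\mid x]-\eta\bigr),\qquad \E[\chi_h\mid x]\le\lambda|h(x)|.
\]
If $h$ is sound for $T$, then also $\E[\psi_h\mid x]\le0$ and $\E[\chi_h\mid x]\ge\kappa|h(x)|$.
\end{lemma}

\begin{proof}
Under RCN, $\E[\sigma_\pi(y)\mid x]=\kappa\,\sigma_\pi(T(x))$. This gives both statements about $\chi_h$, and shows that
\[
\E[\psi_h\mid x]=\kappa|h(x)|\bigl(1-\sigma_\pi(T(x))\sign h(x)\bigr).
\]
The right side is $0$ if $\hat y=T(x)$, and at least $\kappa|h(x)|$ otherwise. In these two cases, $\Pr[y\ne\hat y\mid x]-\eta$ equals $0$ and $\kappa$, respectively.

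Under Massart noise, the first inequality is an equality and the second is trivial. If $h$ is sound and $h(x)\ne0$, then $\hat y=T(x)$. This label is observed with probability at least $1-\eta$, which gives the last two statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Assume first that $\eta$ is known. Let $\gamma'=\gamma\kappa/\lambda$, and put
\[
N=\Bigl\lceil\frac{\ln(8/\eps)}{\gamma'}\Bigr\rceil,\qquad
\xi=\frac{\lambda\eps}{80N},\qquad
m=\Theta\Bigl(\frac{n\log n+\log(N/\delta)}{\xi^2}\Bigr),
\]
with a sufficiently large constant in $m$. The algorithm builds tests $h_1,\dots,h_N$. Let $w_r(x)=\prod_{s<r}(1-|h_s(x)|)$ and $u_r=\E[w_r(x)]$. We write $\Eh$ for the average over the current sample. Round $r$ has two steps.
\begin{enumerate}
\item Draw $m$ examples. Let $\mu$ be the empirical distribution of their tuples, reweighted by $w_r$, and let $Z=\textsc{Region}(\mu)$. If all weights are zero, take $Z=X$.
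\item Draw $m$ fresh examples. Over all frames $\pi$ and all $M\in\M$, with $h=h_{Z,\pi,M}$,
\begin{equation}\label{eq:noisy}
\text{maximize }\ \Eh[w_r\chi_h]\qquad\text{subject to }\ \Eh[w_r\psi_h]\le3\xi .
\end{equation}
Let $h_r$ be a feasible solution computed to additive accuracy $\xi$.
\end{enumerate}

\emph{One round.} Condition on the earlier rounds. There are at most $24n^{8n}$ tests with a matrix in $\M_T$. By Hoeffding's inequality, with probability at least $1-\delta/(4N)$, the first sample estimates $\E[w_r]$, and $\E[w_r|h|]$ for all these tests, to within $\xi$. Theorem~\ref{thm:region} then gives a sound test $h^*$ with region $Z$ and
\[
\E[w_r|h^*|]\ge\gamma u_r-2\xi .
\]
(If all weights were zero, then $u_r\le\xi$ and $h^*=0$ will do.)

By Lemma~\ref{lem:uc}, with probability at least $1-\delta/(4N)$, the second sample estimates both averages in \eqref{eq:noisy} to within $\xi$, for all $\pi$ and $M\in\M$ simultaneously. By Lemma~\ref{lem:loss}, $h^*$ is then feasible with slack at least $\xi$, and $\E[w_r\chi_{h^*}]\ge\kappa\gamma u_r-2\xi$. Therefore
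\begin{equation}\label{eq:round}
\E[w_r\psi_{h_r}]\le5\xi,\qquad \E[w_r\chi_{h_r}]\ge\kappa\gamma u_r-5\xi .
\end{equation}
With probability at least $1-\delta/2$, this holds in all rounds. Using Lemma~\ref{lem:loss} again,
\[
\lambda(u_r-u_{r+1})=\lambda\,\E[w_r|h_r|]\ge\kappa\gamma u_r-5\xi .
\]
Thus $\lambda u_{r+1}\le(1-\gamma')\lambda u_r+5\xi$, and so $\lambda u_{N+1}\le\lambda\eps/8+5N\xi$.

\emph{Choosing thresholds.} Let $f_\theta$ be the decision list of the rules $(h_r,\theta_r)$, where the $\theta_r$ are independent and uniform in $[0,1]$. Rule $r$ is the first to fire at $x$ with probability $w_r(x)|h_r(x)|$, and no rule fires with probability $w_{N+1}(x)$. Given $x$, any fixed label differs from $y$ with probability at most $\eta+\lambda$. By Lemma~\ref{lem:loss} and \eqref{eq:round},
\[
\E_\theta[\err(f_\theta)]-\eta\le\sum_{r=1}^N\E[w_r\psi_{h_r}]+\lambda u_{N+1}\le10N\xi+\frac{\lambda\eps}8=\frac{\lambda\eps}4 .
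\]
By Markov's inequality, $\err(f_\theta)\le\eta+\lambda\eps/2$ with probability at least $\lambda\eps/5$ over $\theta$. Draw $O(\log(2/\delta)/(\lambda\eps))$ threshold vectors. Estimate their errors to within $\lambda\eps/4$ on $\widetilde O((\lambda\eps)^{-2})$ fresh examples, and output the best list. Except with probability $\delta/2$, it satisfies \eqref{eq:goal}.

The number of examples is dominated by $2Nm$, which is $n\log n\cdot(\gamma')^{-3}\cdot\widetilde O((\lambda\eps)^{-2})$ up to powers of $\log n$. Since $\gamma'=\gamma$ under RCN and $\gamma'=\kappa\gamma$ under Massart noise, this gives the stated bounds.

\emph{Unknown rate.} For Massart noise, $\eta$ is an upper bound by definition. For RCN, suppose we only know a lower bound $\kappa_0$ on $\kappa$. The value of $N$ does not depend on $\kappa$. Use $\kappa_0$ in place of $\lambda$ to set $\xi$, the number of threshold vectors and the validation accuracy. Run the $N$ rounds, on the same examples, with $\kappa$ in the loss replaced by each point of a grid of step $\xi$ in $[\kappa_0,1]$. Pool all the resulting lists for validation. For the grid point nearest to $\kappa$, the loss changes by at most $\xi$. In that run $h^*$ still has slack $\xi$, and \eqref{eq:round} still holds for the true loss. The rest of the proof is unchanged.
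\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tree}]
Apply Theorem~\ref{thm:noise} with accuracy $\alpha\eps/3$. Then $f$ differs from $T$ on at most an $\eps/3$ fraction of $X$. Given one quartet for every four leaves, the scheme of \citet{jkl} finds, in polynomial time for fixed $\eps$, a tree that displays at least $1-\eps/3$ times the optimal number. Apply it to the predictions of $f$. The resulting tree differs from $f$ on at most a $2\eps/3$ fraction of $X$, and hence from $T$ on at most an $\eps$ fraction.
\end{proof}

\section{The \textsc{Region} Procedure and Its Analysis}\label{sec:region}

Given $\mu$, form the multiset $Q_0$ with $\lfloor2n^4\mu(x)\rfloor$ copies of each $x\in X$. Then $n^4\le|Q_0|\le2n^4$. Fix the parameters
\[
B_0=4n^4,\quad t=\bigl\lceil\sqrt{\ln B_0\,\ln\ln B_0}\,\bigr\rceil,\quad \tau=\tfrac1{28},\quad K=\tau^{-4t},\quad \beta=(\ln B_0)^{1/t}-1 .
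\]
Since $t\ge\ln\ln B_0$, we have $\beta\le2(\ln\ln B_0)/t\le2$.

For a multigraph with vertex weights $d$, the \emph{volume} of a vertex set $S$ is $d(S)=\sum_{v\in S}d(v)$. We write $\ins(S)$ for the number of edges with both endpoints in $S$.

\subsection{Finding a Small Non-Expanding Set}

Let $1\le B\le B_0$. A nonempty vertex set $R$ is a \emph{cluster at scale $B$} if
\begin{equation}\label{eq:cluster}
d(R)\le\frac{8B}{\sqrt K}\qquad\text{and}\qquad \ins(R)\ge\frac1{64}\Bigl(\frac{d(R)}{8B}\Bigr)^{2\beta}d(R).
\end{equation}
A smaller cluster is allowed to keep a smaller fraction of its edges. This trade-off will let the losses telescope.

\begin{lemma}\label{lem:search}
Let $H$ be a loopless multigraph with integer weights $d(v)\ge\max\{1,\deg_H(v)\}$. In polynomial time we can either find a cluster at scale $B$, or correctly conclude that $2\ins(S)\le\tau d(S)$ for every set $S$ with $d(S)\le B/K$.
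\end{lemma}

\begin{proof}
Let $W$ be the adjacency matrix of $H$, and define
\[
(Pg)(u)=\frac1{d(u)}\sum_vW_{uv}\,g(v),\qquad \inner{g,g'}=\sum_ud(u)g(u)g'(u).
\]
The operator $P$ is self-adjoint and has norm at most one. It maps nonnegative functions to nonnegative functions and does not increase their \emph{mass} $\inner{g,\one}$. The function $p_v=\one_{\{v\}}/d(v)$ has mass one.

Suppose some $S$ has $d(S)\le B/K$ and $\inner{\one_S,P\one_S}=2\ins(S)>\tau d(S)$. We exhibit a cluster within a polynomial-size list of candidates. The algorithm checks all of them.

\emph{A walk that stays concentrated.} Jensen's inequality for the spectral measure of $\one_S$ gives $\|P^t\one_S\|^2\ge\tau^{2t}d(S)$. The function $\one_S/d(S)$ is a convex combination of the $p_v$. So some vertex $v$ has
\[
\|P^tp_v\|^2\ge\frac{\tau^{2t}}{d(S)}\ge\frac{\sqrt K}B .
\]
Let $\nu_s=\|P^sp_v\|^2$. This sequence is nonincreasing and $\nu_0\le1$, so
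\[
\ln B_0\ge\ln(B\nu_0)\ge\dots\ge\ln(B\nu_t)\ge\tfrac12\ln K\ge1 .
\]
Hence there is $s<t$ with $\ln(B\nu_s)\le(1+\beta)\ln(B\nu_{s+1})$. Writing $\nu=\nu_{s+1}$, we get
\begin{equation}\label{eq:step}
\nu\ge\sqrt K/B,\qquad \nu/\nu_s\ge(B\nu)^{-\beta}.
\end{equation}

\emph{Truncation.} Let $g_0=P^sp_v$ and $g_1=Pg_0$, so that $\inner{g_1,Pg_0}=\nu$. Obtain $g_0'$ and $g_1'$ by replacing all values smaller than $\nu/4$ by zero. Since $Pg_0$ and $Pg_1'$ have mass at most one,
\[
\nu-\inner{g_1',Pg_0'}=\inner{g_1-g_1',Pg_0}+\inner{Pg_1',g_0-g_0'}\le\nu/2 .
\]
Let $\phi=\max\{g_0',g_1'\}$. Its support has volume at most $8/\nu$. Also $\inner{\phi,P\phi}\ge\nu/2$ and $\|\phi\|^2\le2\nu_s$. By \eqref{eq:step},
\[
q:=\frac{\inner{\phi,P\phi}}{\|\phi\|^2}\ge\frac14(B\nu)^{-\beta}.
\]

\emph{Level sets.} In the following sums, $(a,b)$ ranges over ordered pairs of vertices. We have $\sum W_{ab}\max\{\phi(a),\phi(b)\}^2\le2\|\phi\|^2$. Applying Cauchy--Schwarz to $\inner{\phi,P\phi}=\sum W_{ab}\phi(a)\phi(b)$ therefore gives
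\[
\sum W_{ab}\min\{\phi(a),\phi(b)\}^2\ge\tfrac12q^2\|\phi\|^2 .
\]
With $R_z=\{a:\phi(a)^2>z\}$, the left side equals $\int_0^\infty2\ins(R_z)\,dz$, and $\|\phi\|^2=\int_0^\infty d(R_z)\,dz$. So some nonempty level set $R$ satisfies
\[
\ins(R)\ge\tfrac14q^2d(R)\ge\tfrac1{64}(B\nu)^{-2\beta}d(R).
\]
Finally, $d(R)\le8/\nu$. This gives both $d(R)\le8B/\sqrt K$ and $B\nu\le8B/d(R)$, so $R$ is a cluster. The candidates are the level sets of $\phi$, over all choices of $v$ and $s<t$.
\end{proof}

\subsection{Making Six Graphs Expand Simultaneously}

The procedure maintains six partitions $\Part_{ij}$ and six scales $B_{ij}$. Initially $\Part_{ij}=\{L\}$ and $B_{ij}=B_0$. Let $Z$ be the current region, and let $Q$ be the multiset of tuples of $Q_0$ that lie in $Z$. The \emph{pair graph} $G_{ij}$ is the multigraph on $L$ with one edge $x_ix_j$ for each $x\in Q$. Its degree function is $d_{ij}$.

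\paragraph{Extraction.} To process a pair $\{i,j\}$, consider each block of $\Part_{ij}$ in turn. Let $U$ be its set of leaves of positive degree. Apply Lemma~\ref{lem:search} to the subgraph of $G_{ij}$ induced on $U$, with weights $d_{ij}$ and scale $B_{ij}$. If a cluster is found, record it, delete it from $U$ and repeat. The weights stay fixed during extraction.

\paragraph{Refinement.} Suppose that the clusters recorded for some pair $\{i,j\}$ have total volume at least $|Q|/28$. Write $B=B_{ij}$. Group the clusters by the integer $s\ge0$ with $2^{-s-1}B<d_{ij}(R)\le2^{-s}B$, and choose the group of largest total volume. Replace $\Part_{ij}$ by the partition whose blocks are the clusters of this group and singletons. Replace $B_{ij}$ by $B'=2^{-s}B$. Update $Z$, $Q$ and all six graphs, and start extraction afresh.

\medskip
When none of the six pairs calls for a refinement, \textsc{Region} returns $Z$.

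\begin{lemma}\label{lem:regular}
\textsc{Region} runs in polynomial time. At termination, $|Q|\ge|Q_0|\exp(-O(\sqrt{\log n\log\log n}))$, and for every pair $\{i,j\}$:
\begin{enumerate}
\item Every block of $\Part_{ij}$ has volume at most $B_{ij}$ in $G_{ij}$.
\item If $S_1,S_2,\dots$ are disjoint sets, each contained in a block of $\Part_{ij}$ and of volume at most $B_{ij}/K$, then $\sum_a\ins(S_a)\le|Q|/14$ in $G_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every cluster lies inside a block. So partitions only get finer, $Q$ only shrinks, and degrees only decrease. After a refinement, the chosen clusters have volume at most $B'$, and the singletons have degree zero. Thus item 1 is an invariant.

Consider one refinement, and let $R$ be a chosen cluster. By \eqref{eq:cluster},
\[
1\le d_{ij}(R)\le B'<2d_{ij}(R)\le16B/\sqrt K\le e^{-t}B .
\]
Hence there are at most $6(\ln B_0)/t$ refinements in total, and the running time is polynomial. There are at most $1+\log B_0$ groups, and the surviving tuples correspond to the edges inside the chosen clusters. By \eqref{eq:cluster} and $\beta\le2$, their number is at least
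\[
\frac1{64}\Bigl(\frac{B'}{16B}\Bigr)^{2\beta}\frac{|Q|}{28(1+\log B_0)}\ \ge\ \frac{c}{\log n}\Bigl(\frac{B'}B\Bigr)^{2\beta}|Q|
\]
for an absolute constant $0<c<1$. For each pair, the product of the ratios $B'/B$ telescopes and is at least $1/B_0$. So at termination
\[
\frac{|Q|}{|Q_0|}\ge\Bigl(\frac c{\log n}\Bigr)^{6(\ln B_0)/t}B_0^{-12\beta}=\exp\Bigl(-O\Bigl(\frac{\log n\log\log n}t\Bigr)\Bigr),
\]
which is the claimed bound.

For item 2, consider the last extraction for $\{i,j\}$. Fewer than $|Q|/28$ edges touch a recorded cluster. Every other edge inside $S_a$ lies inside $S_a\cap U$, where $U$ is what remained of the block containing $S_a$. By Lemma~\ref{lem:search}, $\ins(S_a\cap U)\le\tau d_{ij}(S_a)/2$. The total volume of $G_{ij}$ is $2|Q|$, so these terms sum to at most $\tau|Q|=|Q|/28$.
\end{proof}

\subsection{Heavy Paths and Critical Pairs}

We now fix a tree $T$. Everything in this subsection is used only in the analysis.

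Root $T$ at an internal vertex. At each internal vertex, choose one child with the most leaves below it. The edge to that child is \emph{heavy}, and the other edges are \emph{light}. A path from the root to a leaf has at most $\log n$ light edges. Order the leaves by a depth-first search that visits the heavy child last, and denote this order by $\preceq$. For an edge $e$, the set $L_e$ of leaves below $e$ is an interval of this order.

Let $\M_T$ consist of the matrices in which every row is the indicator of an interval of $\preceq$, possibly empty.

\begin{lemma}\label{lem:interval}
$\M_T\subseteq\M$ and $|\M_T|\le n^{2n}$.
\end{lemma}

\begin{proof}
There are at most $n^2$ intervals, which gives the count. Each interval is a disjoint union of at most $\Lambda$ dyadic intervals, and each leaf lies in at most $\lceil\log n\rceil+1\le\Lambda$ dyadic intervals. Let $a_u$ indicate the dyadic intervals that make up row $u$, and let $b_v$ indicate those that contain $v$. Then $M(u,v)=\inner{a_u,b_v}$.
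\end{proof}

The subtree spanned by a tuple $x$ has two branch vertices. The path between them is the \emph{middle path} of $x$. Its edges are exactly the edges of $T$ that have two leaves of $x$ on each side. For a frame $\pi=(i,j,k,l)$ and an edge $e$, let
\[
\Delta_e(x)=\bigl(\one_{L_e}(x_i)-\one_{L_e}(x_j)\bigr)\bigl(\one_{L_e}(x_k)-\one_{L_e}(x_l)\bigr).
\]
This is $1$ if $e$ separates $\{x_i,x_k\}$ from $\{x_j,x_l\}$, it is $-1$ if $e$ separates $\{x_i,x_l\}$ from $\{x_j,x_k\}$, and it is $0$ otherwise. In other words,
\begin{equation}\label{eq:delta}
\Delta_e(x)=\sigma_\pi(T(x))\cdot\one[e\text{ lies on the middle path of }x].
\end{equation}

Call $x$ \emph{light} if its middle path contains a light edge. For a leaf $z$, consider the vertices at which the path from the root to $z$ descends along a light edge. Let $F(z)$ be the set of edges incident to these vertices. Then $|F(z)|\le3\log n$.

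\begin{lemma}[Critical Pair]\label{lem:critical}
If $x$ is not light, there are indices $i\ne j$, which $T(x)$ does not pair together, with the following property. For every leaf $z$ with $x_i\preceq z\preceq x_j$, the set $F(z)$ contains an edge of the middle path of $x$. Moreover, $x_i\prec x_j$.
\end{lemma}

\begin{proof}
The middle path consists of heavy edges. Each vertex has only one heavy child, so this path descends from an upper endpoint $p$ to a lower endpoint $p'$.

Two leaves of $x$ branch off at $p$, along the two edges at $p$ that are not on the middle path. At most one of these edges goes to the parent of $p$. So one of the two leaves, say $x_i$, lies below a light child of $p$. The other two leaves of $x$ lie below the two children of $p'$. One of them, say $x_j$, lies below the light child of $p'$. The middle path separates $x_i$ from $x_j$, so $T(x)$ does not pair $i$ with $j$.

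Heavy children are visited last. Hence the light subtrees hanging from the vertices of the middle path are visited consecutively, from $p$ down to $p'$. In particular $x_i\prec x_j$, and every leaf $z$ with $x_i\preceq z\preceq x_j$ lies below a light child of some vertex of the middle path. That vertex is incident to an edge of the middle path, and this edge belongs to $F(z)$.
\end{proof}

For each tuple that is not light, fix one such pair $\{i,j\}$ and call it the \emph{critical pair}.

\subsection{Proof of Theorem~\ref{thm:region}}

\begin{proof}
Let $Z$ and $Q$ be as at termination, and let $T$ be any tree. We count tuples with multiplicity. Either at least $|Q|/7$ tuples of $Q$ are light, or at least $|Q|/7$ have the same critical pair. In each case we construct $M\in\M_T$ and a sound test $h^*$ with $|h^*|\ge1/(4\Lambda)$ on at least $|Q|/(42K\log n)$ tuples of $Q$.

\medskip
\emph{Case 1: at least $|Q|/7$ tuples are light.} The \emph{level} of a light edge is the number of light edges on the path from the root to its lower endpoint. There are at most $\log n$ levels and three labels. So there are a level and a label such that at least $|Q|/(21\log n)$ tuples have that label and have a light edge of that level on their middle path. Choose a frame $\pi$ in which that label is encoded by $1$, and let $F$ be the set of light edges of that level.

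The sets $L_e$ for $e\in F$ are disjoint. Hence $M=\sum_{e\in F}\one_{L_e}\one_{L_e}^\top$ belongs to $\M_T$. The test $h^*=h_{Z,\pi,M}$ satisfies
\[
4\Lambda\,h^*(x)=\one_Z(x)\sum_{e\in F}\Delta_e(x).
\]
By \eqref{eq:delta}, it is sound, and it is at least $1/(4\Lambda)$ on the chosen tuples.

\medskip
\emph{Case 2: at least $|Q|/7$ tuples have critical pair $\{i,j\}$.} Choose a frame $\pi=(i,j,k,l)$. These tuples have $\sigma_\pi(T(x))\ne0$, by Lemma~\ref{lem:critical}.

For each block $A$ of $\Part_{ij}$, scan its leaves in the order $\preceq$ and keep a running sum of their degrees $d_{ij}$. Whenever the sum exceeds $B_{ij}/K$, mark the current leaf and reset the sum to zero. By item 1 of Lemma~\ref{lem:regular}, fewer than $K$ leaves of $A$ are marked. The marked leaves cut the rest of $A$ into runs, each of volume at most $B_{ij}/K$.

By item 2 of Lemma~\ref{lem:regular}, at most $|Q|/14$ tuples of $Q$ have $x_i$ and $x_j$ in the same run. So at least $|Q|/14$ tuples have critical pair $\{i,j\}$ and do not have $x_i,x_j$ in the same run. Call these tuples \emph{good}.

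A good tuple lies in $Z$, so $x_i$ and $x_j$ belong to one block $A$. Some marked leaf of $A$ lies between them or equals one of them. By Lemma~\ref{lem:critical}, the middle path of $x$ contains an edge of
\[
F_A=\bigcup_{z\in A\text{ marked}}F(z),\qquad\text{and}\qquad|F_A|\le3K\log n .
\]
Choose $e_A\in F_A$ to lie on the middle paths of as many good tuples of the block $A$ as possible. If the block has no good tuples, let $e_A$ be any edge. Summing over the blocks, at least $|Q|/(42K\log n)$ good tuples have the edge of their own block on their middle path.

Define $M$ row by row: for $u\in A$, set
\[
M(u,v)=\one_{L_{e_A}}(u)\,\one_{L_{e_A}}(v).
\]
Every row is zero or the indicator of an interval, so $M\in\M_T$. For \emph{every} $x\in Z$, whether or not it belongs to $Q$, the leaves $x_i$ and $x_j$ share a block $A$. Therefore $h^*=h_{Z,\pi,M}$ satisfies
\[
4\Lambda\,h^*(x)=\Delta_{e_A}(x)\qquad\text{for all }x\in Z .
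\]
By \eqref{eq:delta}, $h^*$ is sound, and $|h^*|=1/(4\Lambda)$ on the tuples just counted.

\medskip
In both cases, $\mu(x)$ is at least the multiplicity of $x$ in $Q_0$ divided by $2n^4$, and $|Q_0|\ge n^4$. Thus
\[
\E_\mu|h^*|\ge\frac1{4\Lambda}\cdot\frac1{42K\log n}\cdot\frac{|Q|}{2|Q_0|}.
\]
Since $K=e^{O(t)}$, Lemma~\ref{lem:regular} bounds this below by $\gamma=\exp(-O(\sqrt{\log n\log\log n}))$. Lemma~\ref{lem:interval} gives the remaining assertions.
\end{proof}

\section{Hardness of Agnostic Learning}\label{sec:hard}

We use the standard hardness assumption for noisy sparse parities. See \citet{alek} for this type of assumption, and \citet{fpv} and \citet{kmow} for statistical-query and sum-of-squares evidence for the exponent.

\begin{assumption}[Noisy 4XOR]\label{ass}
Consider independent samples $(x,b)$ with $x$ uniform in $X$ and $b\in\{\pm1\}$. In the \emph{null} case, $b$ is uniform and independent of $x$. In the \emph{planted} case, a uniform $z\in\{\pm1\}^n$ is fixed, and $b=z_{x_1}z_{x_2}z_{x_3}z_{x_4}$, negated with probability $1/4$. For every $c>0$, no polynomial-time algorithm distinguishes the two cases with constant advantage from $n^{2-c}$ samples.
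\end{assumption}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Split $L$ into consecutive intervals $V_1,\dots,V_4$ of nearly equal size. Call $x$ \emph{transversal} if $x_i\in V_i$ for all $i$. This has probability $3/32+o(1)$. Convert a sample $(x,b)$ into an example $(x,y)$ as follows. If $x$ is transversal, let $y=12|34$ with probability $(1-b)/3$, and give each of the other two labels probability $(2+b)/6$. Otherwise let $y$ be uniform.

In the null case, $y$ is uniform and independent of $x$. Every predictor is then correct with probability exactly $1/3$.

In the planted case, with high probability each $V_i$ has a $1/2+o(1)$ fraction of leaves of each sign. Fix such a $z$, and define
\[
A_0=\{v:z_v=1\},\quad A_1=\{v\in V_1\cup V_2:z_v=-1\},\quad A_2=\{v\in V_3\cup V_4:z_v=-1\}.
\]
Form $T$ by joining a central vertex to the roots of uniformly random rooted binary trees on $A_0$, $A_1$ and $A_2$. For a transversal $x$, let $a$ and $a'$ be its numbers of leaves in $A_1$ and $A_2$. Let $p(a,a')$ be the probability, over $T$, that $T(x)=12|34$.
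\begin{itemize}
\item If $a=2$ or $a'=2$, then an edge separates $x_1,x_2$ from $x_3,x_4$, so $p=1$.
\item If $a=a'=1$, then the two leaves in $A_0$ are paired with each other, so $p=0$.
\item Otherwise at least three leaves lie in $A_0$, and $p=1/3$ by symmetry.
\end{itemize}
Over a random transversal $x$, we get $\E[(-1)^{a+a'}]=o(1)$ and
\[
\E\bigl[(-1)^{a+a'}p\bigr]=\frac1{16}\sum_{a,a'=0}^2(-1)^{a+a'}\binom2a\binom2{a'}p(a,a')+o(1)=\frac1{16}\Bigl(\frac23-2\cdot\frac43+0\Bigr)+o(1)=-\frac18+o(1).
\]
Given a transversal $x$ and $b$, the probability that $T(x)=y$ is
\[
p\,\frac{1-b}3+(1-p)\,\frac{2+b}6=\frac13+b\Bigl(\frac16-\frac p2\Bigr).
\]
Since $\E[b\mid x]=\frac12(-1)^{a+a'}$, this averages to $\frac13+\frac1{32}+o(1)$. So some tree has overall accuracy at least $\frac13+\frac3{1024}-o(1)$.

A learner as in the theorem would thus reach accuracy $\frac13+0.0019$ in the planted case, with probability at least $2/3-o(1)$. Testing its output on $O(\log n)$ more examples distinguishes the two cases, contradicting Assumption~\ref{ass}.
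\end{proof}

\appendix
\section{Standard Tools}\label{app}

\paragraph{Solving the convex programs.} The matrices in $\M$ are the off-diagonal blocks of the positive semidefinite $2n\times2n$ matrices with diagonal entries at most $\Lambda$. For a fixed frame, the constraints in \eqref{eq:clean} and \eqref{eq:noisy} are convex, piecewise linear and Lipschitz in $M$. In both cases, the matrix of $h^*$ satisfies them with inverse-polynomial slack. Move the corresponding semidefinite matrix slightly towards $\frac\Lambda2I$. A ball of inverse-polynomial radius around the result is feasible and has nearly the same objective value. So the ellipsoid method finds a feasible point with the stated accuracy in polynomial time.

\begin{lemma}[Sketching]\label{lem:sketch}
Given $M\in\M$ with its factorization, one can find in expected polynomial time a matrix $M'$, described by $O(n\gamma^{-2}\log^2n)$ bits, with $|M(u,v)-M'(u,v)|\le\gamma\Lambda/16$ for all $u,v$.
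\end{lemma}

\begin{proof}
Project the vectors $a_u,b_v$ to dimension $O(\gamma^{-2}\log n)$ by a normalized random sign matrix. By the Johnson--Lindenstrauss lemma \citep{ach} and polarization, with probability at least $1/2$ all inner products change by at most $\gamma\Lambda/32$. Round each coordinate to $O(\log n)$ bits, and let $M'$ be the matrix of inner products. Check the conclusion, and repeat if it fails.
\end{proof}

\begin{lemma}[Uniform Convergence]\label{lem:uc}
Fix a region $Z$ and a function $w:X\to[0,1]$. With probability at least $1-\delta'$ over $m$ independent examples, both $|\Eh[w\psi_h]-\E[w\psi_h]|$ and $|\Eh[w\chi_h]-\E[w\chi_h]|$ are $O\bigl(\sqrt{(n+\log(1/\delta'))/m}\bigr)$, simultaneously for all tests $h=h_{Z,\pi,M}$ with $M\in\M$.
\end{lemma}

\begin{proof}
By Grothendieck's inequality, $\M$ lies in the convex hull of the $4^n$ matrices $2\Lambda\,ab^\top$ with $a,b\in\{\pm1\}^n$ \citep[see][]{ss}. For a fixed frame, every test is therefore a convex combination of $4^n$ fixed functions bounded by $2$. This class has Rademacher complexity $O(\sqrt{n/m})$. For each example, $w\psi_h$ and $w\chi_h$ are $2$-Lipschitz functions of $h(x)$, bounded by $2$. The contraction lemma and the Rademacher generalization bound \citep[Lemmas 26.7--26.9 and Theorem 26.5]{ssbd}, with a union bound over the frames, complete the proof.
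\end{proof}

\end{document}
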